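\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\B}{{\bullet}}
\newcommand{\W}{{\circ}}
\newcommand{\N}{{\times}}
\newcommand{\col}[2]{\genfrac{|}{|}{0pt}{1}{#1}{#2}}
\newcommand{\bw}{\col{\B}{\W}}
\newcommand{\wb}{\col{\W}{\B}}
\newcommand{\bb}{\col{\B}{\B}}
\newcommand{\ww}{\col{\W}{\W}}
\newcommand{\xx}{\col{\N}{\N}}

\title{A single substitution for jumping particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the totally asymmetric exclusion process (TASEP) with open
boundaries. Duchi and Schaeffer explained its Catalan numbers by a Markov
chain on two rows of particles whose stationary weights are monomials in
the rates.

We give a short proof of their theorem. Once the two rows are interleaved
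into one word, every transition undoes the substitution $x\to\B x\W$ at one
place and performs it at another. Stationarity then takes one line, and
irreducibility follows from it. The same substitution settles their chains
with three types of particles, open or periodic.
\end{abstract}

\maketitle

\section{Jumping particles on one and two rows}

In the totally asymmetric exclusion process with open boundaries, or TASEP,
particles are fed into the left end of a row of cells, hop at random towards
the right end without ever sharing a cell, and drop out there. Duchi and
Schaeffer \cite{DS} found that its stationary distribution becomes simple
when a second row is placed under the first. We prove their result again,
keeping their notation.

\subsection{The model}
Fix $n\ge1$ and $\alpha,\beta,\gamma\in(0,1]$. A state is a row
$t_1\cdots t_n$ of black and white particles, a white particle standing for
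an empty cell. We add two \emph{frozen} cells $t_0=\B$ and $t_{n+1}=\W$. For
$0\le i\le n$, \emph{wall} $i$ separates cells $i$ and $i+1$. It is
\emph{unstable} if $t_it_{i+1}=\B\W$, and its rate is
\[
\lambda(0)=\beta,\qquad \lambda(i)=\alpha\quad(0<i<n),\qquad
\lambda(n)=\gamma .
\]
At each step of the chain $S^0$, a wall $i$ is drawn uniformly. If it is
unstable, it \emph{fires} with probability $\lambda(i)$: cell $i$ turns white
and cell $i+1$ turns black, except that frozen cells never change.

\subsection{Catalan numbers in the stationary distribution}
For $\alpha=\beta=\gamma=1$ one has
\begin{equation}\label{eq:narayana}
\lim_{t\to\infty}\mathrm{Prob}\bigl(S^0(t)\text{ has $k$ black particles}\bigr)
=\frac{\frac1{n+1}\binom{n+1}{k}\binom{n+1}{n-k}}{C_{n+1}},
\qquad C_{n+1}=\frac1{n+2}\binom{2n+2}{n+1}.
\end{equation}
The stationary distribution was found in \cite{SZ,DDM} for these rates, and
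the matrix ansatz of \cite{DEHP} gives it for all rates. Duchi and Schaeffer
realized $S^0$ as the top row of a \emph{complete chain} $X^0$, and showed
that $X^0$ has explicit stationary weights $q$, all equal when the rates
are~$1$. Other chains lying above the TASEP have since been built on
tableaux \cite{CW} and on multiline queues \cite{MV}, and Viennot \cite{V}
expressed the distribution with binary trees. A survey is \cite{WBE}.

The shortest combinatorial argument that we know, and the closest to ours, is
Cao's proof of the formula with trees \cite{Cao}. It constructs a map on
marked trees, its inverse, and a second weight that the map preserves. It
concerns $S^0$ only. To reach the theorem on $X^0$ from it, one must still
carry the moves and the weights through a bijection with two-row
configurations, and prove ergodicity.

\subsection{Results and method}
We prove the main theorem of \cite{DS} (Theorems~3.1--3.3 there,
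Theorems~\ref{thm:uniform} and~\ref{thm:main} here) for the same chain, the
same weights and all rates. We write a configuration as one word, and let
$e_i$ replace the top letter $x$ of cell $i$ by $\B x\W$. The proof consists
of two observations.
\begin{itemize}
\item The transitions of $X^0$ are the moves $e_iv\to e_{\sigma_v(i)}v$,
where $v$ has $n-1$ columns and $\sigma_v$ is a cyclic permutation of
$\{0,\dots,n\}$ (Lemma~\ref{lem:moves}).
\item The flow $\lambda(i)\,q(e_iv)$ does not depend on $i$
(Lemma~\ref{lem:flow}).
\end{itemize}
In \cite{DS} a bijection is defined on five classes, whose images have to be
described. The weights before and after a transition are then compared in
eight cases, with four auxiliary properties, and irreducibility takes two
more lemmas and an induction on $n$. Here there are no images to describe
and no inverse to construct, since $\sigma_v$ is given as a cycle. Weights
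are only compared across one local substitution, and neither trees nor
induction are needed.

Several ingredients are borrowed. The cycles occur in \cite[Lemma~6.1]{DS},
where they are used for irreducibility, and they correspond to the orbits of
Cao's map (Section~\ref{sec:trees}). The flow plays the part of Cao's second
weight. Summed over bottom rows, Lemma~\ref{lem:flow} becomes the relation
$DE=D+E$ of \cite{DEHP} with its boundary conditions, and a similar merging
of two columns is used in \cite{BZ} to check that relation for other
weights. Splitting a stationary flow into cycles is classical \cite{K}. Our
contribution is to see that one substitution, applied to the two rows
themselves, accounts for their positivity condition, their moves and their
weights.

\section{The complete chain as a chain on words}

\subsection{Complete configurations and their words}
Take two rows of $n$ black or white particles, one above the other. Let
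$E(i)$ be the number of black particles minus the number of white ones in
the first $i$ columns. The pair is a \emph{complete configuration} if
$E(i)\ge0$ for all $i$ and $E(n)=0$. These pairs form the set $\Omega^0_n$,
and $\Omega^0_0$ consists of the empty pair. The following count is done in
Section~\ref{sec:count}.

\begin{lemma}\label{lem:count}
The set $\Omega^0_n$ has $C_{n+1}$ elements, of which
$\frac1{n+1}\binom{n+1}{k}\binom{n+1}{n-k}$ have $k$ black particles in the
top row.
\end{lemma}

Let $t_0,\dots,t_{n+1}$ be the top row with its frozen cells. For $i<n$ let
$b_i$ be the bottom particle just to the right of wall $i$, and put
$b_n=\W$. We think of $b_i$ as sitting on wall $i$, and identify the
configuration with the word
\[
t_0\,b_0\,t_1\,b_1\cdots t_n\,b_n\,t_{n+1}.
\]
Count $\B$ as $+1$ and $\W$ as $-1$, and call \emph{height} of a letter the
sum of the letters strictly to its left. Thus $b_i$ has height $E(i)+1$. As
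in the usual coding of bicolored Motzkin paths by Dyck paths, $\Omega^0_n$
becomes the set of words of length $2n+3$ such that
\begin{equation}\label{eq:P}
\text{all heights are nonnegative and the total sum is $-1$.}\tag{P}
\end{equation}
Indeed, if every $b_i$ has positive height then its neighbors have
nonnegative heights, and $E(n)=0$ gives the sum $-1$. Conversely
\eqref{eq:P} forces $t_0=\B$, $b_n=t_{n+1}=\W$ and $E(n)=0$, and the heights
of the $b_i$, being odd, are positive.

\subsection{The transition rules}\label{sec:rules}
We recall the definition of \cite[Section~2.3]{DS}. A factor $\B\W$ is a
\emph{vertical pair at wall $j$} if it occupies the positions $b_jt_{j+1}$,
so that it is a column $\wb$. It is a \emph{diagonal pair at wall $j$} if it
occupies the positions $t_jb_j$. At the right border, deleting or inserting
a diagonal pair amounts to deleting or appending a last column $\bw$.

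Let $i$ be an unstable wall of $\omega\in\Omega^0_n$. In the top row, let
$j_1$ be the last black cell before cell $i$ (if $i>0$), and let $j_2+1$ be
the first white cell after cell $i+1$ (if $i<n$). To obtain $T(\omega,i)$,
delete a pair at wall $i$ and insert another as follows, the position of the
new pair being read in the resulting configuration.
\begin{center}
\begin{tabular}{l|l|l}
case & deleted pair & inserted pair\\ \hline
$0<i<n$, $b_i=\B$ & vertical & vertical, at wall $j_1$\\
$i=0$ & vertical & diagonal, at wall $j_2$\\
$0<i<n$, $b_i=\W$ & diagonal & diagonal, at wall $j_2$\\
$i=n$ & diagonal & vertical, at wall $j_1$
\end{tabular}
\end{center}
The bottom particles between the two walls slide by one cell; these are the
\emph{sweeps} of \cite{DS}. In the top row, the inserted particle lengthens
the white run before cell $i$ or the black run after cell $i+1$, and the net
effect is that wall $i$ fires.

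The chain $X^0$ draws a wall $i$ uniformly and, if it is unstable, moves from
$\omega$ to $T(\omega,i)$ with probability $\lambda(i)$. Its top row is
therefore the chain $S^0$.

\subsection{Restatement of the rules: the substitution $x\to\B x\W$}
A word $v\in\Omega^0_{n-1}$ has top cells $0,\dots,n$, the first black and
the last white. Its \emph{expansion} $e_iv$ is obtained by replacing the
letter $x$ of cell $i$ by $\B x\W$. In other words, $x$ drops onto a new
wall, between two new top particles. Let $\sigma_v$ be the cyclic
permutation of $\{0,\dots,n\}$ that runs through the black cells of $v$ from
right to left, and then through the white cells from left to right.

\begin{lemma}\label{lem:moves}
\emph{(i)} The map $e_i$ is a bijection from $\Omega^0_{n-1}$ onto the set of
configurations of $\Omega^0_n$ in which wall $i$ is unstable.
\emph{(ii)} For all $v$ and $i$, we have $T(e_iv,i)=e_{\sigma_v(i)}v$.
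\end{lemma}

\begin{proof}
(i) Wall $i$ is unstable exactly when $t_ib_it_{i+1}$ has the form $\B x\W$.
This factor has the same sum as $x$, and if it starts at height $h$ its
letters have heights $h$, $h+1$ and $h+1\pm1$. So \eqref{eq:P} holds after
the substitution if and only if it holds before.

(ii) The deletion turns $\B x\W$ into $x$, giving back $v$. In $v$, cell
$j_1$ is the last black cell before $i$ and cell $j_2$ is the first white
cell after $i$, so the wall in the last column of the table is
$\sigma_v(i)$. Inserting $\B\W$ just after a black cell, or just before a
white cell, expands that cell.
\end{proof}

For example, $v=\col{\B\W}{\B\W}$ has $\sigma_v=(1\;0\;2\;3)$ and yields the
following cycle, where each arrow shows the wall that fires:
\[
e_1v=\col{\B\W\W}{\B\B\W}\ \xrightarrow{\,1\,}\
e_0v=\col{\W\B\W}{\B\B\W}\ \xrightarrow{\,0\,}\
e_2v=\col{\B\B\W}{\B\W\W}\ \xrightarrow{\,2\,}\
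e_3v=\col{\B\W\B}{\B\W\W}\ \xrightarrow{\,3\,}\ e_1v .
\]

\section{Stationary weights}

Every chain in this paper has a unique stationary distribution and converges
to it from any initial state. The short verification is in
Section~\ref{sec:ergodic}. It remains to exhibit stationary weights.

\subsection{Rates equal to one}

\begin{theorem}[Duchi and Schaeffer]\label{thm:uniform}
For $\alpha=\beta=\gamma=1$, the stationary distribution of $X^0$ is uniform.
The limiting probability of a row under $S^0$ is the number of complete
configurations with that top row, divided by $C_{n+1}$. In particular
\eqref{eq:narayana} holds.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:moves} the transitions split into cycles, so as many of
them enter a configuration as leave it, and each has probability $1/(n+1)$.
The uniform distribution is thus stationary. Now take top rows and apply
Lemma~\ref{lem:count}.
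\end{proof}

\subsection{General rates}
The weights of \cite{DS} are defined by labels. Cut $\omega$ at the walls
where $E$ vanishes. Each piece is a column $\bw$, a column $\wb$, or a
\emph{block} $\bb\,\omega'\,\ww$ with \emph{inside} $\omega'$. In the bottom
row, the label $z$ goes to the white particles lying in no block, and the
label $y$ to the black particles that lie in no inside and precede every
$z$. If there are $n_y$ and $n_z$ such labels, then
\[
q(\omega)=(\beta\gamma)^n\,(\alpha/\beta)^{n_y}\,(\alpha/\gamma)^{n_z}.
\]
Only the first bottom particle of a piece can be labeled. So in terms of the
word the rule is:
\begin{quote}
a letter $b_i$ of height $1$ is labeled $z$ if it is white, and $y$ if it is
black and has no $z$ on its left.
\end{quote}
We apply this rule to $b_n$ too. It always receives a $z$, so that the word
carries $n_z+1$ labels $z$.

\begin{theorem}[Duchi and Schaeffer]\label{thm:main}
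For all $\alpha,\beta,\gamma\in(0,1]$, the chain $X^0$ has a unique
stationary distribution, and from any initial state
\[
\lim_{t\to\infty}\mathrm{Prob}\bigl(X^0(t)=\omega\bigr)
=\frac{q(\omega)}{\sum_{\omega'\in\Omega^0_n}q(\omega')}.
\]
The law of the top row under this distribution is the stationary
distribution of the TASEP.
\end{theorem}

\begin{lemma}\label{lem:flow}
For $v\in\Omega^0_{n-1}$ and $0\le i\le n$, we have
$\lambda(i)\,q(e_iv)=\alpha\beta\gamma\,q(v)$.
\end{lemma}

\begin{proof}
Let the letter $x$ of cell $i$ have height $h$ in $v$. The new wall carries
$x$ at height $h+1$, and the old walls keep their letters and heights.

If $i=0$, then $h=0$ and $x$ is black, so the new wall gets a $y$. If $i=n$,
then $h=0$ and $x$ is white, so it gets a $z$. Otherwise it gets no label:
a label requires $h=0$, and then \eqref{eq:P} forces $x$ to be black and
$b_{i-1}$ to be white of height $1$, hence labeled $z$.

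A new $z$ can only appear on the last wall, so the old labels are unchanged.
Therefore $q(e_iv)=\beta\gamma\,(\alpha/\lambda(i))\,q(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be the transition matrix of $X^0$ and $f$ any function on
$\Omega^0_n$. By Lemmas~\ref{lem:moves} and~\ref{lem:flow},
\[
\sum_{\omega\in\Omega^0_n}q(\omega)\,(Pf-f)(\omega)
=\frac{\alpha\beta\gamma}{n+1}\sum_{v\in\Omega^0_{n-1}}q(v)
\sum_{i=0}^n\bigl(f(e_{\sigma_v(i)}v)-f(e_iv)\bigr)=0,
\]
because $\sigma_v$ is a permutation. Hence $qP=q$.
\end{proof}

\section{Three types of particles}\label{sec:three}

This section and the next are not needed for the main theorem. They show
that the two extensions given in \cite{DS} follow from the same two lemmas.

\subsection{Configurations and moves}
Let $\Omega_n$ be the set of configurations
$\omega=\omega_0\,\xx\,\omega_1\cdots\xx\,\omega_\ell$ with $n$ columns, where
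$\ell\ge0$, the symbol $\N$ is a \emph{neutral} particle, and the
\emph{components} $\omega_s$ are complete configurations, possibly empty.

\begin{lemma}\label{lem:count3}
The set $\Omega_n$ has $\frac12\binom{2n+2}{n+1}$ elements. For
$k+\ell+m=n$, exactly $\frac{\ell+1}{n+1}\binom{n+1}{k}\binom{n+1}{m}$ of
them have $k$ black, $\ell$ neutral and $m$ white particles in the top row.
\end{lemma}

We write each component as a word with its own frozen cells. A neutral cell
thus stands for two frozen letters $\W\B$, a familiar device for second
class particles \cite{FP}. A wall is \emph{unstable} if it is an unstable
wall of a nonempty component, and its rate $\lambda$ is the one it has in
that component. In the interior, $\B\W$, $\N\W$ and $\B\N$ therefore have
rates $\alpha$, $\beta$ and $\gamma$. The map $T$ is given by the table of
Section~\ref{sec:rules}, with walls numbered from $0$ to $n$ along $\omega$.
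A neutral cell counts as black in the search for $j_1$, and as white in the
search for $j_2$.

Let $\varepsilon\in[0,1]$, and assume that
$\mu=(1-\varepsilon)\beta\gamma/\alpha$ is at most $1$. The complete chain
$X$ on $\Omega_n$ evolves like $X^0$, with two changes at the borders.
\begin{itemize}
\item When wall $0$ or $n$ fires, with probability $\varepsilon$ the adjacent
column becomes $\xx$ and $T$ is not applied.
\item When wall $0$ (resp.\ $n$) is drawn next to a column $\xx$, with
probability $\mu$ this column becomes $\wb$ (resp.\ $\bw$) and $T$ is at once
applied at that wall.\footnote{The value $\mu$ is the one in the definition
of the 3-TASEP, \cite[Section~4.1]{DS}, and is needed for the top row of $X$
to be that process. Read literally, the last display of Section~4.3 there
would give $\varepsilon\mu$.}
\end{itemize}
The top row of $X$ is the \emph{3-TASEP} of \cite{DS}.

\subsection{The stationary weights of $X$}
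Grouped by components, the weight of \cite{DS} is
\[
q_\varepsilon(\omega)=(\alpha^2\varepsilon)^\ell\,(1-\varepsilon)^{n-\ell}\,
q(\omega_0)\cdots q(\omega_\ell),\qquad\text{with }0^0=1 .
\]

\begin{theorem}[Duchi and Schaeffer]
The stationary distribution of $X$ is proportional to $q_\varepsilon$. It is
uniform when $\alpha=\beta=\gamma=1$ and $\varepsilon=\frac12$.
\end{theorem}

\begin{proof}
For $v\in\Omega_{n-1}$, list the top letters of its components from left to
right, frozen ones included, and define the expansions $e_av$ and the cycle
$\sigma_v$ on this list as before. By Lemma~\ref{lem:moves}(i), applied in
one component, configurations with a chosen unstable wall correspond to
pairs $(v,a)$. A neutral cell supplies one letter of each color, so the
proof of (ii) still shows that $T$ leads from $e_av$ to $e_{\sigma_v(a)}v$.

By Lemma~\ref{lem:flow}, the flow $\lambda\,q_\varepsilon(e_av)$ through the
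chosen wall is $F=(1-\varepsilon)\alpha\beta\gamma\,q_\varepsilon(v)$ for
every $a$. At the two borders, a part $\varepsilon F$ of it is diverted to
$\xx\,v$ and to $v\,\xx$. Each of these sends to the next configuration of
the cycle the flow
$\mu\,\alpha^2\varepsilon\,q_\varepsilon(v)=\varepsilon F$. The transitions
attached to $v$ thus bring into every configuration as much as they take
out, and each transition is attached to exactly one $v$.
\end{proof}

\section{Particles on a circle}

Now place the columns at $n$ numbered positions on a circle, with
$\ell\ge1$ columns $\xx$ separating complete configurations
$\omega_1,\dots,\omega_\ell$. The chain $\widehat X$ draws one of the $n$
walls uniformly and uses the interior moves of Section~\ref{sec:three}. It
preserves the set $\widehat\Omega^\ell_{k,m}$ of configurations with $k$
black and $m$ white particles in the top row.

\begin{lemma}\label{lem:countring}
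The set $\widehat\Omega^\ell_{k,m}$ has $\binom nk\binom nm$ elements.
\end{lemma}

\begin{theorem}[Duchi and Schaeffer]
The stationary distribution of $\widehat X$ on $\widehat\Omega^\ell_{k,m}$ is
proportional to $q(\omega_1)\cdots q(\omega_\ell)$. It is uniform when
$\alpha=\beta=\gamma=1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:moves}(i), a configuration with a chosen unstable wall is
described by the position $i\in\mathbb Z/n\mathbb Z$ of the wall, together
with a circular configuration $v$ of $n-1$ columns with a marked top letter,
taken up to rotation. A transition moves a black mark to the previous black
top letter, or a white mark to the next white one, and shifts $i$ by an
amount that depends only on the marked configuration. This permutes the
descriptions. Since $v$ does not change, Lemma~\ref{lem:flow} shows that the
flow is constant along each cycle of the permutation.
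\end{proof}

\section{Convergence and irreducibility}\label{sec:ergodic}

We use a standard fact on finite Markov chains (see
\cite[Chapters~1 and~4]{LP}). Suppose that a state $\omega_*$ can be reached
from every state and has a positive probability of staying put. Then the
stationary distribution is unique, the chain converges to it, and its
support is the set of states that can be reached from $\omega_*$.

A top row $\W^m\B^k$ has a single completion: the condition $E\ge0$ puts
black particles under the white ones, and then $E(m+k)=0$ puts white
particles under the black ones. It is therefore enough to drive the
\emph{top row} to a fixed row whose components all have this form.

For $X^0$, and for $X$ with $\varepsilon<1$, move the rightmost nonwhite
particle to the right border, replace it by a white one, and repeat. This
leads to $\W^n$. For $X$ with $\varepsilon=1$, send the white particles out
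on the left and then the black ones on the right, which leads to $\N^n$. For
$\widehat X$, fire walls other than wall $0$ for as long as possible. This
sorts the row into $\W^m\N^\ell\B^k$. Then let the black particles pass all
the white ones, the neutral ones staying in place.

Each of these final rows has a wall at which nothing happens, so the
standard fact applies. When all the stationary weights are positive, as for
$X^0$, for $\widehat X$, and for $X$ with $0<\varepsilon<1$, the statement
on the support also shows that the chain is irreducible.

\section{Counting complete configurations by reflection}\label{sec:count}

\begin{proof}[Proof of Lemmas~\ref{lem:count}, \ref{lem:count3}
and~\ref{lem:countring}]
We use the classical reflection principle. Let $k+\ell+m=n$, and consider
the $\binom nk\binom nm$ pairs of black and white rows with $k$ black
particles on top and $m$ below. They have $E(n)=-2\ell$. Those with
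$E\ge-2\ell$ throughout correspond to the configurations counted in
Lemma~\ref{lem:count3}: replace by $\xx$ the columns $\ww$ at which $E$ first
reaches $-2,-4,\dots,-2\ell$.

In any other pair, exchange $\bb$ and $\ww$ in all columns after the first
wall where $E=-2\ell-2$. This is a bijection onto the pairs with $k-1$ black
particles on top and $m-1$ below, since these end at $-2\ell-4$ and so pass
through $-2\ell-2$. The required number is thus
\[
\binom nk\binom nm-\binom n{k-1}\binom n{m-1}
=\frac{\ell+1}{n+1}\binom{n+1}k\binom{n+1}m .
\]
Summing the left side over $k+m=n-\ell$ gives
$\binom{2n}{n-\ell}-\binom{2n}{n-\ell-2}$, which is $C_{n+1}$ for $\ell=0$.
Summing over $\ell$ gives
$\binom{2n}{n}+\binom{2n}{n-1}=\frac12\binom{2n+2}{n+1}$.

Finally, cutting a circular configuration at one of its $\ell$ neutral
columns yields a position on the circle and an element of $\Omega_{n-1}$
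with $\ell-1$ neutral columns. Hence
$\ell\,|\widehat\Omega^\ell_{k,m}|=n\cdot\frac\ell n\binom nk\binom nm$.
\end{proof}

\section{Conclusions and relations to binary trees}\label{sec:trees}

The flow of the complete chain is a sum of cycles, one for each
configuration with one column fewer, and each cycle is weighted by the
stationary weight of that configuration. Trees played no part in the proof,
but the substitution explains why they give the same distribution
in \cite{V,Cao}.

In a complete binary tree, color the left children black, and the right
children and the root white. Read all the vertices in symmetric order
(compare the coding of trees by pairs of paths in \cite{PV}). Giving two
children to a leaf of color $x$ then performs the substitution
$x\to\B x\W$. Every word of $\Omega^0_n$ has an unstable wall, and two
consecutive leaves colored $\B$, $\W$ are always siblings. By
Lemma~\ref{lem:moves}(i) and induction, the reading is therefore a bijection
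from trees with $n+2$ leaves to $\Omega^0_n$. The leaves form the top row,
and the internal vertices form the second row of Duchi and Schaeffer.

By Lemma~\ref{lem:moves}(ii), a transition removes two sibling leaves and
regrows them at the next leaf in the order $\sigma_v$. This is Cao's map on
marked trees, so the constructions of \cite{DS} and \cite{Cao} describe the
same dynamics. Cao remarks that this map also yields the totally asymmetric
case of the chain of \cite{CW}, and suggests tuples of trees for second
class particles. These tuples correspond to the components of
Section~\ref{sec:three}.

\end{document}
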